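\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\lapn}{\Delta^{\frac n4}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\supp}{\operatorname{supp}}

\title{A short proof of the regularity of $\frac n2$-harmonic maps into spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of Schikorra's theorem that $\frac n2$-harmonic maps from a domain in $\R^n$ into a sphere are locally H\"older continuous, for every $n\geq1$. A single absorption argument with a truncated Fourier weight shows that such maps lie in $H^{\frac n2+\delta}_{loc}$ for every $\delta<1$. The estimates rest on Plancherel's theorem and the inequalities of Cauchy--Schwarz and Young. No Lorentz, Hardy or Morrey spaces, no Hodge decomposition and no iteration are needed.
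\end{abstract}

\tableofcontents

\section{Introduction}

Weakly harmonic maps from a planar domain into a round sphere are smooth. This theorem of F.~H\'elein \cite{Hel90} rests on a cancellation in the Euler--Lagrange equations, which becomes visible once they are written as the conservation law $\operatorname{div}(u\wedge\nabla u)=0$, cf.~\cite{Sha88}. The corresponding result for biharmonic maps in dimension four is due to A.~Chang, L.~Wang and P.~Yang \cite{CWY99}; for higher even dimensions see \cite{GS09,GSZG09}. In odd dimensions the analogous energy is nonlocal. F.~Da Lio and T.~Rivi\`ere \cite{DR11} settled the case $n=1$, and A.~Schikorra \cite{Sch12} then treated all dimensions.

The setting of \cite{Sch12} is as follows. Let $n,m\geq1$, let $D\subset\R^n$ be a domain, and let $\lapn$ be the Fourier multiplier with symbol $|\xi|^{\frac n2}$. The energy is
\[
E_n(u)=\int_{\R^n}|\lapn u|^2,\qquad u\in H^{\frac n2}(\R^n,\R^m).
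\]

\begin{definition}[Critical Point]\label{def:crit}
Let $u\in H^{\frac n2}(\R^n,\R^m)$ take values in $\Sph^{m-1}$ a.e.\ in $D$. For $\varphi\in C_0^\infty(D,\R^m)$ and small $t$, put $u_{t,\varphi}=\frac{u+t\varphi}{|u+t\varphi|}$ in $D$ and $u_{t,\varphi}=u$ elsewhere. The map $u$ is called critical for $E_n$ on $D$ if $\frac{d}{dt}\big|_{t=0}E_n(u_{t,\varphi})=0$ for all such $\varphi$.
\end{definition}

No constraint and no bound is imposed on $u$ outside $D$. We prove the main result of \cite{Sch12} in the following form.

\begin{theorem}\label{th:main}
Let $n\geq1$ and let $u\in H^{\frac n2}(\R^n,\R^m)$ be critical for $E_n$ on $D$. Then $\zeta u\in H^{\frac n2+\delta}(\R^n,\R^m)$ for every $\zeta\in C_0^\infty(D)$ and every $\delta\in(0,1)$. In particular, $u\in C^{0,\delta}_{loc}(D)$ for every $\delta\in(0,1)$.
\end{theorem}

The contribution of this note is the proof. After \cite{Sch12}, H\"older continuity was obtained again as a special case of results on $L^p$-energies \cite{DS14,Sch14} and on general targets \cite{DaL13,Sch15}; see \cite{Sch15} also for higher regularity. These arguments share one scheme. Commutator estimates are localized to small balls, which produces tails on dyadic annuli. The resulting inequality is iterated to give Morrey decay, and a Dirichlet growth theorem concludes. For $n=1$ there are other proofs, by harmonic extension \cite{MS15} and by fractional div-curl estimates \cite{MS18,KNS26}. For $n=2$ there are proofs by linear elliptic estimates and Campanato iteration, see \cite{DiF26} and the references there.

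Our argument uses one fixed cutoff function and no small balls. Smallness comes instead from the high-frequency part of $u$. Write $s:=\frac n2$ and $\jb\xi:=1+|\xi|$, and let $L$ be the multiplier with symbol $|\xi|^n$. For vectors $y,z$ put $(y\wedge z)_{ij}:=y^iz^j-y^jz^i$. All that we use about $u$ is contained in the next lemma.

\begin{lemma}[Euler--Lagrange Equations]\label{la:EL}
Let $u$ be critical for $E_n$ on $D$, let $\zeta\in C_0^\infty(D,\R)$, and set $v:=\zeta u$. Then, on all of $\R^n$,
\begin{equation}\label{eq:EL}
u\cdot v=\zeta,\qquad |v|=|\zeta|,\qquad v\wedge Lu=0 .
\end{equation}
\end{lemma}

Fix $\delta\in(0,1)$. For $N\geq1$ we introduce the truncated weight and norm
\[
\omega(\xi):=\min\{\jb\xi,N\}^\delta,\qquad \norm{g}_{(N)}:=\norm{\jb\cdot^s\,\omega\,\hat g}_{L^2}.
\]
This norm is finite for $g\in H^s$, and it increases to $\norm g_{H^{s+\delta}}$ as $N\to\infty$. Let $B$ and $A=BL$ be the multipliers with symbols
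\[
b(\xi):=\jb\xi^{-s}\omega(\xi),\qquad a(\xi):=|\xi|^n\,b(\xi).
\]
By Lagrange's identity, $|\zeta Au|$ is controlled by $v\cdot Au$ and $v\wedge Au$. Up to terms that are bounded uniformly in $N$, the equations \eqref{eq:EL} express these two quantities through
\begin{equation}\label{eq:H}
\begin{split}
H_+(f,g)&:=A(fg)-(f\,Ag+g\,Af),\\
H_-(f,g)&:=B(f\,Lg-g\,Lf)-(f\,Ag-g\,Af),
\end{split}
\end{equation}
evaluated on components of $u$ and $v$. In both expressions the weight can be moved entirely onto $g$.

\begin{theorem}[Weighted Compensation]\label{th:comp}
There is $C=C(n,\delta)$ such that for all $N,R\geq1$ and $f,g\in H^s(\R^n)$,
\[
\norm{H_\pm(f,g)}_{L^2}\leq C\,\varepsilon_R(f)\,\norm g_{(N)}+C\,R^\delta\,\norm f_{H^s}\norm g_{H^s},
\]
where $\varepsilon_R(f):=\norm{\jb\cdot^s\hat f}_{L^2(\{\jb\xi>R\})}$.
\end{theorem}

This leads to $\norm v_{(N)}\leq C\varepsilon_R(u)\norm v_{(N)}+C_R$. For large $R$ the first term is absorbed, and $N\to\infty$ gives Theorem~\ref{th:main}.

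Several of these ideas are borrowed. The splitting into a normal and a tangential part, and the use of three-term commutators for both, come from \cite{DR11}; our $H_\pm$ are weighted variants of those commutators. Estimating a commutator by the absolute value of its symbol is the method of L.~Tartar \cite{Tar85}, as adapted in \cite{Sch12}. Truncating, absorbing and then removing the truncation goes back to H.~Brezis and T.~Kato \cite{BK79}. D.~Labutin \cite{Lab05} gained Sobolev regularity for critical equations such as $\Delta^\alpha u+Vu=0$ by working in frequency space, and slowly varying frequency weights play a similar role in T.~Tao's work on wave maps into spheres \cite{Tao01}. What we have not found in the literature is the estimate of Theorem~\ref{th:comp}, uniform in $N$, and its use in place of the decay argument.

Section~\ref{sec:basic} contains three classical inequalities, with their proofs. Theorem~\ref{th:comp} is proved in Section~\ref{sec:comp}, Lemma~\ref{la:EL} in Section~\ref{sec:EL}, and Theorem~\ref{th:main} in Section~\ref{sec:abs}.

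\medskip
\noindent\emph{Notation.} We set $\hat f(\xi)=\int f(x)e^{-2\pi i x\cdot\xi}\,dx$ and $\norm f_{H^t}=\norm{\jb\cdot^t\hat f}_{L^2}$ for $t\in\R$. The value of a distribution $g$ on $\psi$ is $g[\psi]$. Peetre's inequality $\jb{\xi+\eta}^t\leq\jb\xi^{|t|}\jb\eta^t$ and Young's convolution inequality show that multiplication by a Schwartz function is bounded on each $H^t$. For $f\in H^t$ and $g\in H^{-t}$, the product $fg$ is the distribution $\psi\mapsto g[\psi f]$. Its Fourier transform is the absolutely convergent convolution $\hat f*\hat g$, and $f(\zeta g)=(\zeta f)g$ for $\zeta\in C_0^\infty$. In particular, every term in \eqref{eq:EL} and \eqref{eq:H} is well defined. The symbols $\lesssim$ and $\approx$ hide constants that depend only on dimensions and exponents, \emph{never on $N$ or $R$}.

\section{Products and Cutoff Functions in Sobolev Spaces}\label{sec:basic}

For $\xi,\eta\in\R^n$, let $\mu$ be the smallest and $M$ the largest of the three numbers $\jb\xi$, $\jb\eta$, $\jb{\xi+\eta}$. By the triangle inequality, the middle one is at least $M/2$. For $\gamma>0$ set
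\[
K_\gamma(\xi,\eta):=\mu^{-s}\Big(\frac\mu M\Big)^\gamma .
\]

\begin{lemma}[Convolution Estimate]\label{la:conv}
For $\gamma>0$ and nonnegative $F_1,F_2\in L^2(\R^n)$,
\[
\Big\Vert\int_{\R^n}K_\gamma(\xi,\theta-\xi)\,F_1(\xi)\,F_2(\theta-\xi)\,d\xi\,\Big\Vert_{L^2(d\theta)}\lesssim\norm{F_1}_{L^2}\norm{F_2}_{L^2}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{la:conv}]
By duality we must bound the integral of $K_\gamma F_1(\xi_1)F_2(\xi_2)F_3(\xi_3)$ over $\{\xi_1+\xi_2+\xi_3=0\}$, for nonnegative $F_3\in L^2$. The kernel and the measure $d\xi_1d\xi_2=d\xi_1d\xi_3=d\xi_2d\xi_3$ are symmetric in the three variables. So it suffices to integrate over $|\xi_1|\leq|\xi_2|\leq|\xi_3|$. By the Cauchy--Schwarz inequality this part is at most
\[
\norm{F_1}_{L^2}\norm{F_2}_{L^2}\bigg(\int_{\R^n}F_3(\xi_3)^2\,\jb{\xi_3}^{-2\gamma}\int_{|\xi_1|\leq|\xi_3|}\jb{\xi_1}^{2\gamma-n}\,d\xi_1\,d\xi_3\bigg)^{\frac12},
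\]
and the inner integral is $\lesssim\jb{\xi_3}^{2\gamma}$.
\end{proof}

\begin{lemma}[Products]\label{la:prod}
Let $t_1,t_2,t_3\in\R$ satisfy $t_1+t_2+t_3\geq s$ and $t_j+t_k>0$ for $j\neq k$. Then $\norm{fg}_{H^{-t_3}}\lesssim\norm f_{H^{t_1}}\norm g_{H^{t_2}}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{la:prod}]
Let $\gamma:=\min_{j\neq k}(t_j+t_k)$. Given $\xi,\eta$, let $t_j,t_k$ be the exponents of the two larger brackets in the following product. Then
\[
\jb\xi^{-t_1}\jb\eta^{-t_2}\jb{\xi+\eta}^{-t_3}\approx\mu^{-t_1-t_2-t_3}\Big(\frac\mu M\Big)^{t_j+t_k}\leq K_\gamma(\xi,\eta).
\]
Apply Lemma~\ref{la:conv} to $F_1=\jb\cdot^{t_1}|\hat f|$ and $F_2=\jb\cdot^{t_2}|\hat g|$.
\end{proof}

\begin{lemma}[Commuting with a Cutoff Function]\label{la:cut}
Let $P$ be a multiplier whose symbol $p$ is locally Lipschitz, with $|\nabla p(\xi)|\leq\Lambda\jb\xi^t$ a.e.\ for some $t\in\R$. Then for $\zeta\in C_0^\infty(\R^n)$ and $f\in H^s$,
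\[
\norm{P(\zeta f)-\zeta Pf}_{H^{s-t}}\leq C(n,t,\zeta)\,\Lambda\,\norm f_{H^s}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{la:cut}]
The Fourier transform of the commutator at $\theta$ is the integral of $(p(\xi+\eta)-p(\eta))\,\hat\zeta(\xi)\hat f(\eta)$ over $\xi+\eta=\theta$. Integrating $\nabla p$ along a segment and using Peetre's inequality twice, we get
\[
\jb{\xi+\eta}^{s-t}\,|p(\xi+\eta)-p(\eta)|\leq\Lambda\,\jb\xi^{1+|t|+|s-t|}\,\jb\eta^s .
\]
Since $\hat\zeta$ decays rapidly, Young's inequality $L^1*L^2\subset L^2$ gives the claim.
\end{proof}

\section{Weighted Compensation: Proof of Theorem~\ref{th:comp}}\label{sec:comp}

The weight satisfies $|\nabla\omega|\leq\omega/\jb\cdot$ a.e., and
\begin{equation}\label{eq:slow}
\omega(\xi)\leq\omega(\eta)\leq\Big(\frac{\jb\eta}{\jb\xi}\Big)^\delta\omega(\xi)\qquad\text{if }|\xi|\leq|\eta|.
\end{equation}
The symbols $a$ and $b$ are locally Lipschitz, because $n\geq1$, and
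\begin{equation}\label{eq:ab}
a+\jb\cdot|\nabla a|\lesssim\jb\cdot^s\omega,\qquad b+\jb\cdot|\nabla b|\lesssim\jb\cdot^{-s}\omega .
\end{equation}
Moreover $\jb\cdot^s\omega\lesssim a+1$, so that
\begin{equation}\label{eq:normA}
\norm g_{(N)}\lesssim\norm{Ag}_{L^2}+\norm g_{L^2}.
\end{equation}
The Fourier transform of $H_\pm(f,g)$ at $\theta$ is $\int\sigma_\pm(\xi,\theta-\xi)\hat f(\xi)\hat g(\theta-\xi)\,d\xi$, where
\begin{align*}
\sigma_+(\xi,\eta)&=a(\xi+\eta)-a(\eta)-a(\xi),\\
\sigma_-(\xi,\eta)&=b(\xi+\eta)\big(|\eta|^n-|\xi|^n\big)-a(\eta)+a(\xi).
\end{align*}

\begin{proposition}[Symbol Estimate]\label{pr:symb}
With $\gamma:=\min\{1-\delta,\frac12\}$, we have for all $\xi,\eta\in\R^n$
\[
|\sigma_\pm(\xi,\eta)|\lesssim K_\gamma(\xi,\eta)\,\jb\xi^s\jb\eta^s\,\min\{\omega(\xi),\omega(\eta)\}.
\]
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{pr:symb}]
Both sides are symmetric in $\xi$ and $\eta$. So assume $|\xi|\leq|\eta|$; the minimum is then $\omega(\xi)$.

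\emph{Case 1: $|\xi|\leq\frac12|\eta|$.} Here $\mu=\jb\xi$. On the segment from $\eta$ to $\xi+\eta$ we have $\jb\cdot\approx M$ and $\omega\approx\omega(\eta)$. Write
\[
\sigma_-=|\eta|^n\big(b(\xi+\eta)-b(\eta)\big)-|\xi|^n\,b(\xi+\eta)+a(\xi).
\]
We estimate the differences $a(\xi+\eta)-a(\eta)$ and $b(\xi+\eta)-b(\eta)$ by the gradient bounds in \eqref{eq:ab}, and then use \eqref{eq:slow}:
\begin{align*}
|\sigma_\pm|&\lesssim\mu M^{s-1}\omega(\eta)+\mu^nM^{-s}\omega(\eta)+\mu^s\omega(\xi)\\
&\leq M^s\,\omega(\xi)\Big[\Big(\frac\mu M\Big)^{1-\delta}+\Big(\frac\mu M\Big)^{n-\delta}+\Big(\frac\mu M\Big)^{s}\Big].
\end{align*}
All three exponents are at least $\gamma$, and $M^s\approx\mu^{-s}\jb\xi^s\jb\eta^s$. This is the claim.

\emph{Case 2: $\frac12|\eta|<|\xi|\leq|\eta|$.} Here $\jb\xi\approx\jb\eta\approx M$ and $\jb{\xi+\eta}\approx\mu$, and both $\omega(\eta)$ and $\omega(\xi+\eta)$ are $\lesssim\omega(\xi)$. Every term containing $a$ is therefore $\lesssim M^s\omega(\xi)$. Since $\big||\eta|-|\xi|\big|\leq|\xi+\eta|$, we also have $\big||\eta|^n-|\xi|^n\big|\lesssim\mu M^{n-1}$. Hence
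\[
|\sigma_\pm|\lesssim M^s\omega(\xi)+\mu^{1-s}M^{n-1}\omega(\xi)
=\mu^{-s}M^{2s}\,\omega(\xi)\Big[\Big(\frac\mu M\Big)^s+\frac\mu M\Big].
\]
Both exponents are at least $\gamma$, and $M^{2s}\approx\jb\xi^s\jb\eta^s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:comp}]
We have $\min\{\omega(\xi),\omega(\eta)\}\leq\mathbf 1_{\{\jb\xi>R\}}\,\omega(\eta)+R^\delta$. Insert this into Proposition~\ref{pr:symb} and apply Lemma~\ref{la:conv} to each of the two terms.
\end{proof}

The unweighted case yields the well-known algebra property of $X:=H^s\cap L^\infty$, which we norm by $\norm\cdot_{H^s}+\norm\cdot_{L^\infty}$.

\begin{corollary}\label{co:alg}
For $f,g\in X$ we have $\norm{fg}_X\lesssim\norm f_X\norm g_X$.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{co:alg}]
Take $N=R=1$, so that $\norm\cdot_{(N)}=\norm\cdot_{H^s}$. By Theorem~\ref{th:comp}, each term on the right of $A(fg)=f\,Ag+g\,Af+H_+(f,g)$ has $L^2$-norm $\lesssim\norm f_X\norm g_X$. Now use \eqref{eq:normA}.
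\end{proof}

\section{Euler--Lagrange Equations: Proof of Lemma~\ref{la:EL}}\label{sec:EL}

\begin{proof}[Proof of Lemma~\ref{la:EL}]
The first two identities hold because $|u|=1$ a.e.\ in $D$. For the third, choose $\chi\in C_0^\infty(D)$ equal to $1$ on an open set $U\supset\supp\zeta$, and put $w:=\chi u\in X$. For $\varphi\in C_0^\infty(U,\R^m)$ and small $t$ we have, a.e.\ in $\R^n$,
\[
u_{t,\varphi}=u+t\varphi+\big((1+g_t)^{-\frac12}-1\big)(w+t\varphi),\qquad g_t:=2t\,w\cdot\varphi+t^2|\varphi|^2 .
\]
By Corollary~\ref{co:alg}, $\norm{g_t}_X=O(|t|)$, and the binomial series for $(1+g_t)^{-\frac12}-1$ converges in $X$. Thus
\[
u_{t,\varphi}=u+t\big(\varphi-(w\cdot\varphi)w\big)+O(t^2)\qquad\text{in }H^s .
\]
Note that $Lu^k[h]=\int\lapn u^k\,\lapn h$ for $h\in H^s$. Criticality in the direction $\varphi=\phi\,e_j$ therefore says that
\begin{equation}\label{eq:weak}
Lu^j[\phi]=\sum_{k=1}^mLu^k[\phi\,w^jw^k]\qquad\text{for all }\phi\in C_0^\infty(U).
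\end{equation}
This extends to every $\phi\in X$ with compact support in $U$. Indeed, the mollifications $\phi_\epsilon$ are bounded in $X$ and converge to $\phi$ in $L^2$. By Corollary~\ref{co:alg}, both $\phi_\epsilon$ and $\phi_\epsilon w^jw^k$ are then bounded in $H^s$ and convergent in $L^2$, hence weakly convergent in $H^s$.

Now let $\psi\in C_0^\infty(\R^n)$ and take $\phi=\psi v^i=\psi\zeta w^i$ in \eqref{eq:weak}:
\[
(v^i\,Lu^j)[\psi]=\sum_{k=1}^mLu^k[\psi\,\zeta\,w^iw^jw^k].
\]
The right-hand side is symmetric in $i$ and $j$, so $v\wedge Lu=0$.
\end{proof}

\section{Absorption: Proof of Theorem~\ref{th:main}}\label{sec:abs}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Fix $\delta\in(0,1)$ and $\zeta\in C_0^\infty(D,\R)$, and let $v=\zeta u\in H^s$. We call a function \emph{harmless} if its $L^2$-norm is bounded independently of $N$; the bound may depend on $u$, $\zeta$ and $\delta$.

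\emph{Step 1: The cutoff errors.} Define $r$ and $q$ by
\begin{equation}\label{eq:rq}
Av=\zeta Au+r,\qquad Lv=\zeta Lu+q .
\end{equation}
By \eqref{eq:ab}, Lemma~\ref{la:cut} applies to $A$ with $t=s-1+\delta$ and $\Lambda$ independent of $N$. It applies to $L$ with $t=n-1$. So $r$ is bounded in $H^{1-\delta}$ uniformly in $N$, and $q\in H^{1-s}$. We use Lemma~\ref{la:prod} with $(t_1,t_2,t_3)=(s,1-\delta,0)$ and with $(t_1,t_2,t_3)=(s,1-s,s-\delta)$. Both triples have sum $s+1-\delta$, and their pairwise sums are positive because $\delta<1\leq n$. Since $b\leq\jb\cdot^{\delta-s}$, we obtain
\[
\norm{u^ir^j}_{L^2}\lesssim\norm u_{H^s}\norm r_{H^{1-\delta}},\qquad
\norm{B(u^iq^j)}_{L^2}\leq\norm{u^iq^j}_{H^{\delta-s}}\lesssim\norm u_{H^s}\norm q_{H^{1-s}}.
\]
Also $\norm{A\zeta}_{L^2}\leq\norm\zeta_{H^{s+\delta}}$. Hence $r$, $u^ir^j$, $B(u^iq^j)$ and $A\zeta$ are harmless.

\emph{Step 2: The normal and the tangential part.} From \eqref{eq:H}, \eqref{eq:rq} and $u\cdot v=\zeta$ we get
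\begin{equation}\label{eq:normal}
\sum_{i=1}^mH_+(u^i,v^i)=A\zeta-u\cdot Av-v\cdot Au=A\zeta-u\cdot r-2\,v\cdot Au .
\end{equation}
Next, $v\wedge Lu=0$ and \eqref{eq:rq} give $u\wedge Lv=v\wedge Lu+u\wedge q=u\wedge q$. Therefore
\begin{equation}\label{eq:tangent}
\begin{split}
H_-(u^i,v^j)-H_-(u^j,v^i)&=B(u\wedge Lv+v\wedge Lu)_{ij}-(u\wedge Av+v\wedge Au)_{ij}\\
&=B(u\wedge q)_{ij}-(u\wedge r)_{ij}-2\,(v\wedge Au)_{ij}.
\end{split}
\end{equation}
Thus, up to harmless terms, $v\cdot Au$ and $(v\wedge Au)_{ij}$ are linear combinations of the functions $H_\pm(u^k,v^l)$.

\emph{Step 3: Absorption.} The symbol $a$ is real and even, and $a\leq N^\delta\jb\cdot^s$. So $Au$ is an $\R^m$-valued $L^2$-function. Since $|v|=|\zeta|$, Lagrange's identity gives
\[
|\zeta Au|^2=(v\cdot Au)^2+\sum_{i<j}(v\wedge Au)_{ij}^2\qquad\text{a.e.\ in }\R^n .
\]
We combine this with \eqref{eq:normA}, \eqref{eq:rq} and Step 2, and then apply Theorem~\ref{th:comp}. For all $N,R\geq1$,
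\begin{align*}
\norm v_{(N)}&\lesssim\norm{\zeta Au}_{L^2}+C_1\\
&\lesssim\sum_{k,l}\big(\norm{H_+(u^k,v^l)}_{L^2}+\norm{H_-(u^k,v^l)}_{L^2}\big)+C_2\\
&\lesssim\varepsilon_R(u)\,\norm v_{(N)}+C_3R^\delta ,
\end{align*}
where $C_1,C_2,C_3$ are independent of $N$ and $R$. As $u\in H^s$, we have $\varepsilon_R(u)\to0$ for $R\to\infty$. We can therefore fix $R$, independently of $N$, so that the first term contributes at most $\frac12\norm v_{(N)}$. It can be absorbed because $\norm v_{(N)}\leq N^\delta\norm v_{H^s}<\infty$. Hence $\sup_N\norm v_{(N)}<\infty$, and $v\in H^{s+\delta}$ by monotone convergence.

\emph{Step 4: H\"older continuity.} Now $\hat v\in L^1$. By Fourier inversion, the Cauchy--Schwarz inequality and scaling, the continuous representative of $v$ satisfies
\[
|v(x+h)-v(x)|\leq\norm v_{H^{s+\delta}}\bigg(\int_{\R^n}\frac{|e^{2\pi ih\cdot\xi}-1|^2}{|\xi|^{n+2\delta}}\,d\xi\bigg)^{\frac12}\lesssim|h|^\delta\,\norm v_{H^{s+\delta}} .
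\]
The integral converges because $0<\delta<1$. Since $\zeta$ can be chosen equal to $1$ on any compact subset of $D$, we conclude that $u\in C^{0,\delta}_{loc}(D)$.
\end{proof}

\begin{remark}
It is observed in \cite{Sch12} that one may assume $u\in L^\infty(\R^n)$ and $\lapn u\in L^2(\R^n)$ instead of $u\in H^s$, as in \cite{DR11}. The proof above covers this variant too. Such a $u$ is the sum of a smooth function and an $H^s$-function, and $Lu\in H^{-s}$, so Section~\ref{sec:EL} applies unchanged. Let $w=\chi u\in H^s$ be as in that section. Away from the origin the kernel of $L$ is $c_n|x|^{-2n}$, with $c_n=0$ for even $n$. Hence $L(u-w)$ is smooth in $U$, and $v\wedge Lw=-v\wedge L(u-w)\in H^s$. Now repeat Steps 1--4 with $w$ in place of $u$. The only new term is $2B(v\wedge Lw)_{ij}$ in \eqref{eq:tangent}, and it is harmless because $\delta-s<s$.
\end{remark}

\end{document}
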